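\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Zprim}{\mathbb{Z}_{\mathrm{prim}}}
\newcommand{\ep}{\varepsilon}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
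\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Quintic del Pezzo conic bundles of Picard rank two]
{A short proof of Manin's conjecture for quintic del Pezzo conic bundles
of Picard rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Heath-Brown and Loughran that Manin's
conjecture holds for Galois general quintic del Pezzo surfaces with a conic
bundle. The proof applies to every quintic del Pezzo conic bundle over $\Q$ of
Picard rank two, and it saves a power in the error term.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Introduction}
For a del Pezzo surface over $\Q$ with a rational point and Picard rank $\rho$,
Manin's conjecture \cite{FMT} asserts that there are asymptotically
$cB(\log B)^{\rho-1}$ rational points of anticanonical height at most $B$ outside
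the accumulating curves. The expected value of $c$ was found by Peyre \cite{Pey}.

In degree five the split case is due to de la Bret\`eche \cite{dlB}. It has since
been refined by Browning \cite{Bro}, by Bernert and Derenthal \cite{BD}, and by
Bernert, Derenthal and Wilsch \cite{BDW}. A non-split example was treated by de la
Bret\`eche and Fouvry \cite{dlBF}. The first infinite family was handled by
Heath-Brown and Loughran \cite{HBL}, who studied the smooth surfaces
\begin{equation}\label{eq:S}
S:\quad y_0Q_0(x_0,x_1,x_2)+y_1Q_1(x_0,x_1,x_2)=0\quad\subset\P^2_\Q\times\P^1_\Q,
\end{equation}
where $Q_0,Q_1$ are quadratic forms, which we take to have integer coefficients.
These are the quintic del Pezzo surfaces with a conic bundle
\cite[Thm.~5.6]{FLS}. Let $U\subset S$ be the complement of the $(-1)$-curves, let
$H$ be the usual height on projective space, and put
\[N(U,B)=\#\{(x,y)\in U(\Q):H(x)H(y)\le B\}.\]
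To describe the leading constant, write $|\cdot|$ for the maximum norm,
$h(\x)=\max(|Q_0(\x)|,|Q_1(\x)|)$, and $\mathcal S$ for the scheme over $\Z$
defined by \eqref{eq:S}. The local densities are
\[\tau_\infty=\int_{\R^2}\frac{\dd u_1\dd u_2}{|(1,u_1,u_2)|\,h(1,u_1,u_2)},
\qquad
\tau_p=\Big(1-\frac1p\Big)^2\lim_{k\to\infty}\frac{\#\mathcal S(\Z/p^k\Z)}{p^{2k}}.\]

\begin{theorem}\label{thm:main}
Suppose that $S$ is smooth and that the scheme $M:Q_0=Q_1=0$ in $\P^2_\Q$ is
irreducible. This last condition holds whenever $M$ has no rational point and
the pencil spanned by $Q_0$ and $Q_1$ has no singular member over $\Q$. Then
$\rho=2$, and there is a real number $c_S'$ such that
\[N(U,B)=c_SB\log B+c_S'B+O(B^{17/18+\ep})\]
for every $\ep>0$. Here $c_S=\frac23\tau_\infty\prod_p\tau_p$ is Peyre's constant.
\end{theorem}

This contains the main theorem of Heath-Brown and Loughran
\cite[Thm.~1.2]{HBL}, which gives $N(U,B)\sim c_SB\log B$ under the two conditions
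in the second sentence. We know of no other proof of their theorem. We do not
revisit their results for $\rho>2$ or on equidistribution.

As in \cite{HBL}, we count in two ways. When $H(y)$ is large we sort the vectors
$\x$ by $d=\gcd(Q_0(\x),Q_1(\x))$, which places them in a few lattices of
determinant $d^2$. When $H(y)$ is small we count on the conic above each $y$. In
\cite{HBL} the first method covers roughly $H(x)<H(y)$ and the second roughly
$H(x)>H(y)$. Much of that paper is devoted to two tasks which result: a sieve
argument giving an upper bound of the exact order of magnitude, which is needed
where the ranges meet, and the evaluation of the sum of the leading constants of
the conics.

The following two observations remove both tasks.
\begin{enumerate}
\item No rational line meets $M$. A resultant then shows that the lattices are
never very skew (Lemma~\ref{lem:minima}), so that the first method works up to
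$H(x)=H(y)^{3/2}$. The two ranges now overlap by a power of $B$, and we can afford
to lose factors $B^\ep$ everywhere.
\item The sum of the leading constants of the conics with $H(y)\le Y$ does not
depend on $B$. Given $Y$, we may choose $B$ so that we are in the overlap, and
read off the growth of this sum from the lattice count (\S\ref{sec:end}). We
never compute the constant of a conic, or decide which conics are soluble.
\end{enumerate}

Besides the two ways of counting, we take from \cite{HBL} the description of the
local densities and the idea of viewing a small point on a fibre as a small point
on $S$. That the error term for a conic is governed by its smallest point is due
to Heath-Brown \cite{HB}. We prove the version we need by parametrising the
conic, as Sofos \cite{Sof} and Frei, Loughran and Sofos \cite{FLS} do. No
estimate from these papers is assumed. Apart from textbook facts we use only a
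form of Davenport's lattice point lemma, Weber's count of ideals, and Mertens'
theorem for number fields.

\subsection{Notation and conventions}
Implied constants may depend on $Q_0$, $Q_1$ and $\ep$, and the small number
$\ep>0$ may change from line to line. We use the divisor bound freely. An integer
vector is \emph{primitive} if its coordinates are coprime, and $\Zprim^r$ is the
set of such vectors in $\Z^r$. Products over primes are taken in increasing order,
and we put $\fS=\prod_p\tau_p$.

Let $N(B)$ be the number of $(x,y)\in S(\Q)$ with $H(x)H(y)\le B$. For $B,Y\ge1$
we write
\[N(B)=N_1(B,Y)+N_2(B,Y),\]
where $N_1$ counts the points with $H(y)>Y$ and $N_2$ those with $H(y)\le Y$.

\section{Preliminaries}

We collect here the facts we need about $M$, the local densities and lattices.

\subsection{Geometry}\label{sec:geom}
If $y_0\nabla Q_0(x)+y_1\nabla Q_1(x)=0$ at a point $x$ of $M$, then $(x,y)$ is
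singular on $S$. So the conics $Q_0=0$ and $Q_1=0$ meet transversally in four
geometric points. No three are collinear, since the conics have no common line.
The pencil consists of all conics through these points, and its singular members
are three pairs of lines. The surface $S$ is the blow-up of $\P^2$ in $M$. Its
$(-1)$-curves are the four exceptional curves and the six components of the
singular fibres of $S\to\P^1$.

If $M$ is reducible and has no rational point, then it consists of two conjugate
pairs. These span two rational lines, whose union is a singular member of the
pencil over $\Q$. This proves the second sentence of Theorem~\ref{thm:main}. From
now on $M=\Spec K$ for a quartic field $K$. As we have blown up one closed point,
$\rho=2$.

\begin{lemma}\label{lem:geom}
No line defined over $\Q$ meets $M$. A singular fibre of $S\to\P^1$ has at most
one rational point, and $N(U,B)=N(B)+O(1)$.
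\end{lemma}
\begin{proof}
A rational line through one geometric point of $M$ would contain all four. Each
component of a singular fibre meets $M$, so it is not defined over $\Q$. A
rational point of the fibre therefore lies on both components. Finally, no
rational point of $S$ lies above $M$.
\end{proof}

Let $v$ be a place of $\Q$. For $\x\in\Q_v^3$ of norm $1$ we have
\begin{equation}\label{eq:dist}
\max(|Q_0(\x)|_v,|Q_1(\x)|_v)\gg_v\dist([\x],M(\Q_v)),
\end{equation}
where $\dist$ is the usual distance on $\P^2(\Q_v)$, taken to be $1$ if $M(\Q_v)$
is empty. Near $M(\Q_v)$ this follows from transversality and the inverse function
theorem, and elsewhere from compactness.

\subsection{The real density}
Let $\cB=\{\w\in\R^3:|\w|h(\w)\le1\}$. Since $h(\w)\ll|\w|^2$, the function $h$ is
bounded on $\cB$.

\begin{lemma}\label{lem:real}
The functions $1$, $\log h$ and $h^{-3/4}$ are integrable on $\cB$, and
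$\vol\cB=\frac23\tau_\infty$. The orthogonal projection of $\cB$ on any plane has
area $O(1)$.
\end{lemma}
\begin{proof}
In polar coordinates, $\int_\cB h^{-3/4}$ is at most a constant times the integral
of $h^{-5/4}$ over the unit sphere, which is finite by \eqref{eq:dist}. Moreover
$1+|\log h|\ll h^{-3/4}$ on $\cB$. The substitution $\w=t(1,u_1,u_2)$ has Jacobian
$t^2$, and integrating over $t$ gives the volume.

By \eqref{eq:dist}, a point of $\cB$ with $2^i\le|\w|\le2^{i+1}$ and $i$ large lies
within $O(4^{-i})$ of one of the lines in $\R^3$ given by $M(\R)$. These points
are thus covered by at most four cylinders of length $O(2^i)$ and radius
$O(4^{-i})$, whose projections have area $O(2^{-i})$. Now sum over $i$.
\end{proof}

\subsection{$p$-adic densities}
Let $\cM\subset\P^2_\Z$ be given by $Q_0=Q_1=0$, and define multiplicative
functions
\[f(n)=\#\cM(\Z/n\Z),\qquad \sigma(n)=\frac{f(n)}{\#\P^2(\Z/n\Z)}.\]
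Away from finitely many primes, $\cM$ is \'etale and isomorphic to
$\Spec\mathcal O_K$. For these good primes and all $j\ge1$, the value $f(p^j)$ is
the number of ideals of $\mathcal O_K$ of norm $p$. For each remaining prime,
$f(p^j)$ is bounded by \eqref{eq:dist}. Hence
\begin{equation}\label{eq:f}
f(p^j)\ll1,\qquad f(n)\ll n^\ep,\qquad \sigma(n)\ll n^{\ep-2}.
\end{equation}

Put $\nu_p(j)=\sigma(p^j)-\sigma(p^{j+1})$. For $j<k$ this is the proportion of
$x\in\P^2(\Z/p^k\Z)$ with $\gcd(Q_0(x),Q_1(x),p^k)=p^j$. For such $x$ the equation
of $\mathcal S$ determines $y$ modulo $p^{k-j}$, and so has $p^j$ solutions
$y\in\P^1(\Z/p^k\Z)$. The other $f(p^k)$ points $x$ give $O(p^k)$ solutions in
all. Since $\#\P^2(\Z/p^k\Z)=p^{2k}(1+p^{-1}+p^{-2})$, we obtain
\begin{equation}\label{eq:taup}
\tau_p=(1-p^{-1})(1-p^{-3})\sum_{j\ge0}p^j\nu_p(j).
\end{equation}

The lattice count will produce the function
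\[\delta(d)=\frac1{\zeta(3)}\sum_{e\ge1}\mu(e)\sigma(de)
=\prod_p(1-p^{-3})\,\nu_p(\mathrm{ord}_p\,d).\]

\begin{lemma}\label{lem:delta}
The product $\fS$ converges, and there is a constant $c_1$ such that for all $t>0$,
\[\sum_{d<t}d\,\delta(d)=\fS\log t+c_1+O(t^{-1/4}).\]
\end{lemma}
\begin{proof}
Let $\kappa$ be the residue of $\zeta_K$ at $1$. We use Weber's theorem
\cite[Ch.~VI, \S3]{Lang}, that there are $\kappa t+O(t^{3/4})$ non-zero ideals of
norm at most $t$, and Mertens' theorem for $K$ \cite{Ros}, that
$\prod_{N\fp\le t}(1-N\fp^{-1})^{-1}\sim e^\gamma\kappa\log t$.

Write $\sum_d d^2\delta(d)d^{-s}=\zeta_K(s)G(s)$, so that $G=\prod_pG_p$ with
\[G_p(s)=(1-p^{-3})\sum_{j\ge0}p^{2j}\nu_p(j)p^{-js}\prod_{\fp\mid p}(1-N\fp^{-s}).\]
By \eqref{eq:f} we have $\nu_p(0)=1+O(p^{-2})$, $p^2\nu_p(1)=f(p)+O(p^{-1})$ and
$p^{2j}\nu_p(j)\ll1$. So $G_p$ is a power series in $p^{-s}$ with constant term
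$1+O(p^{-2})$, linear coefficient $O(p^{-1})$ and all coefficients $O(1)$. The
Dirichlet series $G$ therefore converges absolutely at $s=\frac34$, and
convolution with Weber's estimate gives
\[\sum_{d\le t}d^2\delta(d)=\kappa G(1)t+O(t^{3/4}).\]
Partial summation yields the stated formula for $t\ge1$, with $\kappa G(1)$ in
place of $\fS$. For $t<1$ it is trivial.

Mertens' theorem for $K$ and for $\Q$ shows that
$\kappa=\prod_p\{(1-p^{-1})\prod_{\fp\mid p}(1-N\fp^{-1})^{-1}\}$. Together with
\eqref{eq:taup} this gives $\kappa G(1)=\prod_p\tau_p$.
\end{proof}

\subsection{Peyre's constant}
We check that $c_S$ is the constant of \cite[\S2]{Pey}. The surface is rational,
so the Brauer group plays no part. The pull-backs $L$ and $F$ of $\mathcal O(1)$
from $\P^2$ and $\P^1$ form a basis of $\Pic S$, with $-K_S=L+F$. The fibre class
$F$ and the exceptional divisor $2L-F$ are effective but not big, so they span the
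effective cone. The cone constant is thus
\[\iint_{0\le b\le 2a}e^{-a-b}\dd a\dd b=\tfrac23.\]
On the chart $\x=(1,u_1,u_2)$, Peyre's measure at a place $v$ is
$\dd u_1\dd u_2/\max_{i,j}|x_iQ_j(\x)|_v$. Its mass is $\tau_\infty$ at infinity.
At $p$ it is
$(1+p^{-1}+p^{-2})\sum_jp^j\nu_p(j)$. The $L$-function of $\Pic\overline S$ is
$\zeta\zeta_K$, so the Tamagawa number is $\tau_\infty\kappa G(1)=\tau_\infty\fS$,
as required.

\subsection{Lattices}
Let $r\in\{2,3\}$ and give $\R^r$ any Euclidean norm $\|\cdot\|$. Let $\cR$ be a
subset of the ball $\|\x\|\le V_1$ defined by a Boolean combination of $O(1)$
polynomial inequalities of degree $O(1)$. If $r=3$, suppose also that its
orthogonal projections on planes have area at most $V_2$. For a lattice $\Lambda$
with successive minima $\lambda_1\le\dots\le\lambda_r$, put
\[\Delta(\Lambda)=\sum_{1\le j<r}\frac{V_j}{\lambda_1\cdots\lambda_j}.\]
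Davenport's lemma \cite{Dav}, in the form given by Barroero and Widmer
\cite[Thm.~1.3]{BW}, states that
\begin{equation}\label{eq:dav}
\#(\Lambda\cap\cR)=\frac{\vol\cR}{\det\Lambda}+O(1+\Delta(\Lambda)).
\end{equation}
The implied constant depends only on the number and degrees of the inequalities.
By a linear change of variables it is independent of the norm.

For $a\in\P^{r-1}(\Z/n\Z)$ with representative $\ba\in\Z^r$, let
$\Lambda(a,n)=\Z\ba+n\Z^r$. This lattice has determinant $n^{r-1}$, and a
primitive vector belongs to it exactly when it reduces to $a$.

\begin{lemma}\label{lem:prim}
For $\Lambda=\Lambda(a,n)$ we have
\[\#(\Lambda\cap\Zprim^r\cap\cR)=\frac{\vol\cR}{\zeta(r)\,\#\P^{r-1}(\Z/n\Z)}
+O\big(n^\ep\Delta(\Lambda)\log(2+V_1/\lambda_1)\big).\]
\end{lemma}
\begin{proof}
Write $\Delta=\Delta(\Lambda)$ and $T=V_1/\lambda_1\le\Delta$. The left side is
$\sum_k\mu(k)n_k$, where $n_k$ counts the non-zero points of
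$\Lambda_k=\Lambda\cap k\Z^r$ in $\cR$. Write a square-free $k$ as $g\ell$ with
$g\mid n$ and $\gcd(\ell,n)=1$. Then $\Lambda_k$ has index $g\ell^r$ in $\Lambda$.
It is contained in $\ell\Lambda$, so its minima are at least $\ell\lambda_j$.

If $\ell\le T$ then $n_k=\vol\cR/\det\Lambda_k+O(\Delta/\ell)$ by \eqref{eq:dav}.
If $\ell>T$ then $n_k=0$, while Minkowski's second theorem gives
\[\frac{\vol\cR}{\det\Lambda_k}\ll\frac{V_1V_{r-1}}{\ell^r\lambda_1\cdots\lambda_r}
\le\frac{T\Delta}{\ell^2}.\]
Summing over $g$ and $\ell$ gives the error term. For the main term, note that
\[\sum_k\frac{\mu(k)}{\det\Lambda_k}
=n^{1-r}\prod_{p\mid n}(1-p^{-1})\prod_{p\nmid n}(1-p^{-r})
=\frac1{\zeta(r)\,\#\P^{r-1}(\Z/n\Z)}.\qedhere\]
\end{proof}

\section{Upper bounds via lattices}\label{sec:ub}

In this section we set up the lattice count and draw a first consequence.

\begin{proposition}\label{prop:ub}
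If $Y\ge\frac12B^{2/5}$ then $N_1(B,Y)\ll B^{1+\ep}$.
\end{proposition}

\subsection{Preliminary estimates}
The next lemma is what makes the two ranges overlap.

\begin{lemma}\label{lem:minima}
Let $a\in\cM(\Z/n\Z)$. Then the successive minima of $\Lambda(a,n)$ for the
standard norm satisfy $\lambda_1\gg n^{1/2}$ and $\lambda_1\lambda_2\gg n^{5/4}$.
\end{lemma}
\begin{proof}
Let $\bu,\bv\in\Lambda(a,n)$ be linearly independent. The integers $Q_0(\bu)$ and
$Q_1(\bu)$ are divisible by $n$ and are not both zero, so $|\bu|^2\gg n$.

Write $s\bu+t\bv=\alpha\ba+n\w$, where $\alpha$ and the entries of $\w$ are
integral linear forms in $s,t$. For $i=0,1$ the binary form
\[q_i(s,t)=\frac{Q_i(s\bu+t\bv)}n
=\alpha\Big(\frac{Q_i(\ba)}n\,\alpha+\nabla Q_i(\ba)\cdot\w\Big)+nQ_i(\w)\]
has integer coefficients. Modulo $n$ both forms have the factor $\alpha$, so $n$
divides their resultant. The resultant is not zero, because the rational line
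through $\bu$ and $\bv$ misses $M$. If $q_i=A_is^2+B_ist+C_it^2$, it follows that
\[n\le\big|(A_0C_1-A_1C_0)^2-(A_0B_1-A_1B_0)(B_0C_1-B_1C_0)\big|
\ll\frac{|\bu|^4|\bv|^4}{n^4}.\qedhere\]
\end{proof}

Since $M(\Q)$ is empty, the points $(x,y)\in S(\Q)$ correspond to the pairs
$\pm\x\in\Zprim^3$. If $d=\gcd(Q_0(\x),Q_1(\x))$ then $H(x)=|\x|$ and
$H(y)=h(\x)/d$. So the point is counted by $N_1(B,Y)$ exactly when $\x$ lies in
\[\cR_d=\{\x\in\R^3:|\x|h(\x)\le Bd,\ h(\x)>Yd\}.\]
Put $X=B/Y$ and $D=B^2/Y^3$. Then $|\x|\le X$ on $\cR_d$, and
\begin{equation}\label{eq:Rd}
\cR_d=(Bd)^{1/3}\{\w\in\cB:d<Dh(\w)^3\}.
\end{equation}
In particular $\vol\cR_d\ll Bd$, and $\cR_d$ is empty unless $d\ll D$.

Let $A(d,n)$ be the number of primitive $\x\in\cR_d$ for which $n$ divides
$Q_0(\x)$ and $Q_1(\x)$. We apply Lemma~\ref{lem:prim} to each of the $f(n)$
lattices of Lemma~\ref{lem:minima}. We may take $V_1\ll X$ and, by
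Lemma~\ref{lem:real}, $V_2\ll(Bd)^{2/3}$. This gives
\begin{equation}\label{eq:A}
A(d,n)=\frac{\sigma(n)}{\zeta(3)}\vol\cR_d
+O\Big((nB)^\ep\Big(\frac X{n^{1/2}}+\frac{(Bd)^{2/3}}{n^{5/4}}\Big)\Big).
\end{equation}
To sum the error terms we put $W=Y^{5/2}/B$ and observe that
\begin{equation}\label{eq:sums}
\sum_{d\ll D}\frac X{d^{1/2}}\ll XD^{1/2}=\frac BW,\qquad
\sum_{d\ll D}\frac{(Bd)^{2/3}}{d^{5/4}}\ll B^{2/3}D^{5/12}=\frac B{W^{1/2}}.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:ub}}
We have $N_1(B,Y)\le\sum_{d\ll D}A(d,d)$. By \eqref{eq:f} the main terms in
\eqref{eq:A} contribute $\ll B\sum_{d\ll D}d^{\ep-1}\ll B^{1+\ep}$. By
\eqref{eq:sums} so do the error terms, since $W\gg1$.\qed

\section{Asymptotics via conics}

We now count along the fibres of $S\to\P^1$. The main term is deliberately left
unevaluated.

\begin{proposition}\label{prop:conics}
There is a non-decreasing function $\Phi$, depending only on $Q_0$ and $Q_1$, such
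that for $1\le Y\le B$,
\[N_2(B,Y)=B\,\Phi(Y)+O(B^{1/2+\ep}Y).\]
\end{proposition}

\subsection{Counting points on a conic}
After parametrising a conic we shall have to remove a common factor from three
binary quadratic forms. The following lemma turns this into lattice conditions.

\begin{lemma}\label{lem:cover}
Let $\phi$ be a triple of integral binary quadratic forms and let $m\ge1$. The set
$\{\s\in\Zprim^2:m\mid\phi(\s)\}$ is a disjoint union of at most $8^{\omega(m)}$
sets $\Lambda(a,m')\cap\Zprim^2$ with $m'\mid m$. Moreover $m\mid2\phi(\s)$ for
every vector $\s$ in each of these lattices.
\end{lemma}
\begin{proof}
For the first claim we may take $m=p^k$, by the Chinese remainder theorem. Call
the sets $\Lambda(a,p^j)\cap\Zprim^2$ with $0\le j\le k$ \emph{discs}. Two discs
are nested or disjoint, so it suffices to show that the primitive zeros modulo
$p^k$ of a single form make up at most two discs.

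If there is such a zero, then moving it to $(1,0)$ shows that the form is
congruent modulo $p^k$ to $p^iL_1L_2$, where the linear forms $L_1,L_2$ are
non-zero modulo $p$. Let $v_1(\s),v_2(\s)$ be the $p$-adic valuations of
$L_1(\s),L_2(\s)$, truncated at $k$. The zeros are given by $v_1+v_2\ge k-i$. Among
the primitive zeros with $v_1\ge v_2$, if there are any, choose $\s$ with
$j=v_1(\s)$ least. They all lie in the disc $v_1\ge j$. Conversely, any $\s'$ in
this disc is a unit multiple of $\s$ modulo $p^j$, so $v_2(\s')\ge v_2(\s)$ and
$\s'$ is a zero. The zeros with $v_2\ge v_1$ give the second disc.

For the second claim, take a primitive $\ba\in\Lambda(a,m')$ and extend it to a
basis $\ba,\bb$ of $\Z^2$. Then $\ba,m'\bb$ is a basis of $\Lambda(a,m')$. The
vectors $\ba$ and $\ba\pm m'\bb$ are primitive, so $\phi(s\ba+tm'\bb)$ vanishes
modulo $m$ at $(s,t)=(1,0)$ and $(1,\pm1)$. Hence $m$ divides twice each of its
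coefficients.
\end{proof}

\begin{lemma}\label{lem:conic}
Let $y\in\P^1(\Q)$, and suppose that the conic $y_0Q_0+y_1Q_1=0$ has a rational
point. Let $z=z(y)$ be the least height of such a point. There is a constant
$c(y)\ge0$ such that, for all $X\ge1$, the number $N_y(X)$ of rational points of
height at most $X$ on the conic satisfies
\[N_y(X)=c(y)X+O\big((XH(y)z)^\ep(X/z)^{1/2}\big).\]
\end{lemma}
\begin{proof}
If the conic is singular we take $c(y)=0$, by Lemma~\ref{lem:geom}. Otherwise let
$q=y_0Q_0+y_1Q_1$ with $(y_0,y_1)$ primitive, and let $\z$ be a primitive zero of
$q$ with $|\z|=z$. Suppose, say, that its last coordinate is non-zero. For
$\s=(s_0,s_1)$ put $\tilde\s=(s_0,s_1,0)$ and
\[\phi(\s)=q(\tilde\s)\,\z-(\nabla q(\z)\cdot\tilde\s)\,\tilde\s.\]
This is the inverse of projection from $\z$, an isomorphism from $\P^1$ to the
conic. Put $P=2H(y)z$. Then $\phi(\s)=A(s_0^2,s_0s_1,s_1^2)^T$ for an integer
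matrix $A$ with entries $O(P)$. As the conic is not a line, $J=|\det A|$ satisfies
$1\le J\ll P^3$. Multiplying by the adjugate of $A$, we see that the greatest
common divisor of the entries of $\phi(\s)$ divides $J$ when $\s$ is primitive,
and that
\begin{equation}\label{eq:phi}
P^{-2}|\s|^2\ll|\phi(\s)|\ll P|\s|^2\qquad(\s\in\R^2).
\end{equation}
By M\"obius inversion,
\[2N_y(X)=\sum_{ne\mid J}\mu(e)\,
\#\{\s\in\Zprim^2:ne\mid\phi(\s),\ |\phi(\s)|\le nX\}.\]
Lemma~\ref{lem:cover} replaces the condition $ne\mid\phi(\s)$ by $O(P^\ep)$
lattices $\Lambda$. For non-zero $\s\in\Lambda$, the vector $2\phi(\s)/ne$ is a
non-trivial integer zero of $q$. Hence
\begin{equation}\label{eq:short}
|\phi(\s)|\ge nz/2\qquad(\s\in\Lambda,\ \s\ne\mathbf0).
\end{equation}

The region $|\phi(\s)|\le nX$ may be far from convex, so we cut it into sectors.
The sum of the squares of the entries of $\phi$ is a positive definite binary
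quartic form. It is therefore a product $E_1E_2$ of positive definite real
quadratic forms. For $j\in\Z$ define a set and a Euclidean norm by
\begin{gather*}
\mathcal T_j=\{\s\in\R^2:|\phi(\s)|\le nX,\ 4^jE_1(\s)\le E_2(\s)<4^{j+1}E_1(\s)\},\\
\|\s\|_j^2=2^jE_1(\s)+2^{-j}E_2(\s).
\end{gather*}
We have $\|\s\|_j^2\ge2\sqrt{E_1E_2}\ge|\phi(\s)|$ everywhere, and
$\|\s\|_j^2\le3\sqrt{E_1E_2}\ll nX$ on $\mathcal T_j$. For this norm we thus have
$V_1\ll(nX)^{1/2}$, and $\lambda_1\gg(nz)^{1/2}$ by \eqref{eq:short}. The area of
$\mathcal T_j$ is proportional to $X$, so Lemma~\ref{lem:prim} gives
\[\#(\Lambda\cap\Zprim^2\cap\mathcal T_j)=c\,X+O\big((PX)^\ep(X/z)^{1/2}\big)\]
with $c$ independent of $X$.

Only $O(\log P)$ values of $j$ occur. Indeed, scale $E_1$ and $E_2$ to have the
same maximum on $|\s|=1$. By compactness, the maximum of a product of two quadratic
forms is at least a constant times the product of their maxima. So on $|\s|=1$ the
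bounds \eqref{eq:phi} give first $E_i\ll P$ and then $E_i\gg P^{-5}$.

Summing over $n,e,\Lambda$ and $j$ gives the formula, and letting $X\to\infty$
shows that $c(y)\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:conics}}
In this proof $y$ runs over points whose fibre has a rational point. Put
\[\Phi(Y)=\sum_{H(y)\le Y}\frac{c(y)}{H(y)}.\]
Lemma~\ref{lem:conic} with $X=B/H(y)$ gives
\begin{equation}\label{eq:err}
N_2(B,Y)-B\,\Phi(Y)\ll B^{1/2+\ep}\sum_{H(y)\le Y}H(y)^{-1/2}z(y)^{\ep-1/2}.
\end{equation}
Let $1\le Z\le T$. Each $y$ with $T<H(y)\le2T$ and $z(y)\le Z$ lies below a point
counted by $N_1(2TZ,T)$. By Proposition~\ref{prop:ub} there are $O(T^{1+\ep}Z)$
such $y$. We use this for dyadic $Z\le T$, and note that there are $O(T^2)$ values
of $y$ with $z(y)>T$. It follows that
\[\sum_{T<H(y)\le2T}z(y)^{\ep-1/2}\ll T^{3/2+2\ep}.\]
Summing over dyadic $T$, we find that the sum in \eqref{eq:err} is
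$O(Y^{1+2\ep})$.\qed

\medskip
We can now bound the whole counting function.

\begin{lemma}\label{lem:crude}
For $B\ge1$ we have $N(B)\ll B^{1+\ep}$.
\end{lemma}
\begin{proof}
Clearly $N_2(B,2Y)-N_2(B,Y)\le N_1(B,Y)$. Taking $B=2Y^2$ in
Propositions~\ref{prop:ub} and~\ref{prop:conics}, we deduce that
$\Phi(2Y)-\Phi(Y)\ll Y^\ep$, and hence that $\Phi(Y)\ll Y^\ep$. Now apply the same
two propositions with $Y=B^{1/2}$.
\end{proof}

\section{Asymptotics via lattices}

With Lemma~\ref{lem:crude} available to truncate a M\"obius inversion, the
estimates of \S\ref{sec:ub} yield an asymptotic formula.

\begin{proposition}\label{prop:lat}
There is a constant $c_2$ such that, for $B^{2/5}\le Y\le B^{1/2}$,
\[N_1(B,Y)=\tau_\infty\fS\,B\log\frac{B^{2/3}}Y+c_2B
+O\big(B^{3/2+\ep}Y^{-5/4}+B^{1/2}Y^{3/4}\big).\]
\end{proposition}
\begin{proof}
We keep the notation of \S\ref{sec:ub}, so that $1\le W\le B^{1/4}$ and
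$BW^{-1/2}=B^{3/2}Y^{-5/4}$. By M\"obius inversion,
\[2N_1(B,Y)=\sum_{d\ll D}\sum_{e\ge1}\mu(e)A(d,de).\]
A vector $\x$ counted by $A(d,de)$ gives a point of $S$ of height at most $B/e$.
Each $\x$ occurs for $O(B^\ep)$ pairs $d,e$, since $de$ divides
$\gcd(Q_0(\x),Q_1(\x))\ll B^2$. By Lemma~\ref{lem:crude}, the terms with $e>W$
therefore contribute
\[\ll B^\ep N(B/W)\ll B^{1+\ep}/W.\]
For $e\le W$ we use \eqref{eq:A}. By \eqref{eq:sums} its error terms contribute
\[\ll B^\ep\sum_{e\le W}\Big(\frac B{We^{1/2}}+\frac B{W^{1/2}e^{5/4}}\Big)
\ll B^{1+\ep}W^{-1/2}.\]
Extending the sum of its main terms to all $e$ costs
\[\ll\sum_{d\ll D}Bd\sum_{e>W}(de)^{\ep-2}\ll B^{1+\ep}/W.\]
Hence
\[2N_1(B,Y)=\sum_d\delta(d)\vol\cR_d+O(B^{1+\ep}W^{-1/2}).\]
By \eqref{eq:Rd} and Lemmas~\ref{lem:delta} and~\ref{lem:real}, the sum on the
right is
\[B\int_\cB\ \sum_{d<Dh(\w)^3}d\,\delta(d)\dd\w
=B\Big(\tfrac23\tau_\infty\fS\log D+2c_2+O(D^{-1/4})\Big),\]
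where $2c_2=\int_\cB(c_1+3\fS\log h)$. It remains to substitute $D=B^2/Y^3$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:end}

We finish by comparing the two counts. Put
$\Psi(Y)=\Phi(Y)-\tau_\infty\fS\log Y$, and recall that
$c_S=\frac23\tau_\infty\fS$. Adding Propositions~\ref{prop:conics}
and~\ref{prop:lat}, we obtain
\begin{equation}\label{eq:key}
\frac{N(B)}B-c_S\log B-c_2
=\Psi(Y)+O\big(B^\ep(B^{1/2}Y^{-5/4}+B^{-1/2}Y)\big)
\end{equation}
for $B^{2/5}\le Y\le B^{1/2}$. The left side does not involve $Y$, and $\Psi$ does
not involve $B$.

Given a large $Y$, choose $B=Y^{9/4}$. Then \eqref{eq:key} applies to every
$Y'\in[Y,2Y]$, with error $O(Y^{\ep-1/8})$. Hence
\[\Psi(Y')-\Psi(Y)\ll Y^{\ep-1/8}\qquad(Y\le Y'\le2Y).\]
By repeated doubling the same bound holds for all $Y'\ge Y$. So $\Psi$ has a limit
$c_3$ at infinity, and
\[\Psi(Y)=c_3+O(Y^{\ep-1/8}).\]
Finally, given a large $B$, take $Y=B^{4/9}$ in \eqref{eq:key}. This gives
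\[N(B)=c_SB\log B+(c_2+c_3)B+O(B^{17/18+\ep}),\]
and the theorem follows from Lemma~\ref{lem:geom}.\qed

\end{document}
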